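\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{On the density of Klarner's integer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sets of integers generated by finitely many affine maps. Klarner asked whether the smallest set that contains $1$ and is closed under $n\mapsto 2n$, $n\mapsto 3n+2$ and $n\mapsto 6n+3$ has positive density. We first describe such sets by trees of intervals. By following the overlaps of these trees we then prove that Klarner's set has $(c+o(1))X/\sqrt{\log X}$ elements below $X$, where $c=\sqrt{3\log 432/(5\pi)}$. So the answer is negative, and so is the answer to a question of Erd\H os and Graham on free semigroups of affine maps.
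\end{abstract}

\keywords{Klarner--Rado sequence, free affine semigroup, $s$-tree, renewal theory, coalescing random walks}
\subjclass[2020]{11B05, 28A80, 60K05, 60K35}
\maketitle

\section{Introduction}

In \cite{KR}, Klarner and Rado published the following result of Erd\H os. Let $K$ be the orbit of a positive integer under finitely many maps $f_i(n)=a_in+b_i$ with integers $a_i\ge2$ and $b_i\ge 0$, and let $\sum a_i^{-s}=1$. Then the counting function $N(X)=\#(K\cap[0,X))$ is $O(X^{s+\eps})$ for every $\eps>0$. This says nothing about the critical case $\sum 1/a_i=1$, and Erd\H os asked whether the orbit of $1$ under $2n+1$, $3n+1$, $6n+1$ has positive density. Crampin and Hilton showed that it does not, using a relation between the three maps. The history is told by Lagarias \cite{Lag}.

That argument is unavailable when the maps generate a free semigroup. Erd\H os and Graham \cite{EG} asked whether the density is then always positive in the critical case (see also \cite{ST}). Klarner \cite{Kl} gave a criterion for freeness, which yields six free triples with slopes $2,3,6$, and he raised the density question for them. The best known case is the orbit of $1$, or of $0$, under
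\begin{equation}\label{eq:klarner}
n\mapsto 2n,\qquad n\mapsto 3n+2,\qquad n\mapsto 6n+3 .
\end{equation}
It appears in Guy's article \cite{Guy1} and in \cite[E36]{Guy2}, and is listed as unsolved in \cite{Lag}. Kolpakov and Talambutsa \cite{KT} interpreted Klarner's criterion as ping-pong on an interval. For $d$ free generators in the critical case, Shamazov and Talambutsa \cite{ST} proved $N(X)\gg X/(\log X)^{(d-1)/2}$, and they obtained positive density when the sets $f_i(\Z)$ partition $\Z$. Miao and Xu \cite{MX} applied renewal theory to orbits without overlaps. We know of no earlier bound $N(X)=o(X)$ for a free critical system.

Here we determine the asymptotics of $N$. For the maps \eqref{eq:klarner} and any starting value $n\ge0$ we prove
\[
N(X)\sim\sqrt{\frac{3\log 432}{5\pi}}\;\frac{X}{\sqrt{\log X}} .
\]
The constant is approximately $1.0766$. In particular the density is zero. The same formula, divided by $1$, $2$ or $3$, holds for each of the six triples.

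Parts of our argument resemble the scheme that Pokorn\'y and Rauch \cite{PR}, building on Lalley \cite{Lal}, used for counting functions of Ahlfors regular sets. They encode the set by an $s$-tree, cut the tree at a given scale, and obtain the main term from a renewal theorem. Overlaps are handled by pruning: every node has a good part of definite relative size, so what remains after removing good parts repeatedly is exponentially small. Our trees are $1$-trees of intervals, and two words give the same integer exactly when two such trees share a node. Unlike in \cite{PR}, the overlaps add up and change the order of growth. Pruning lets us restart a pair of trees in good relative position at every scale, and so measure this effect.

The overlaps turn out to behave like coalescing random walks on a line. For independent walks the decay of the density like $t^{-1/2}$ is classical (Arratia \cite{Ar}, Bramson and Griffeath \cite{BG}), and we borrow the comparison of neighbouring particles from that theory. Walks that can cross were treated in \cite{NRS}, and stationary dependent walks in \cite{CK}. Our walks are all determined by one real number, so the main work is to prove that they decorrelate.

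Section~\ref{S:prelim} introduces the systems we consider and collects tools from probability and renewal theory. In Section~\ref{S:trees} we construct the trees and prove the pruning and restarting lemmas (Lemmas~\ref{L:prune} and~\ref{L:restart}). Section~\ref{S:density} contains the main result, Theorem~\ref{T:main}, which gives the asymptotics of $N$ under two conditions on the system. In Section~\ref{S:examples} we check these conditions for an infinite family and for Klarner's six triples (Theorem~\ref{T:six}).

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and basic facts}
Intervals that we subdivide are non-empty and of the form $[a,b)$, and $|J|$ is the length of $J$. Unless we say otherwise, constants implied by $O$ and $\asymp$ depend only on the maps, the starting values and the homomorphism $\xi$ fixed below. We write $\erf(z)=\frac{2}{\sqrt\pi}\int_0^ze^{-v^2}dv$. Thus $\erf(z)\le 2z/\sqrt\pi$ for $z\geq0$, with asymptotic equality as $z\to0$.

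\subsection{Klarner systems}
\begin{definition}
Let $a_1,\dots,a_d\ge2$ be integers with $\sum 1/a_i=1$, and put $c_i=\sum_{j<i}1/a_j$. Let $q$ be a positive integer such that all $qa_ic_i$ are integers. The maps
\[
f_i(n)=a_in+qa_ic_i,\qquad i=1,\dots,d,
\]
form a \textbf{Klarner system}.
\end{definition}
The slopes $(2,6,3)$ with $q=1$ give \eqref{eq:klarner}. For a word $w=w_1\dots w_j$, possibly empty, put $f_w=f_{w_j}\circ\dots\circ f_{w_1}$ and $a_w=a_{w_1}\cdots a_{w_j}$. Let
\[
\alpha=\max_i a_i,\qquad H=\sum_i\frac{\log a_i}{a_i},
\]
and let $\Lambda$ be the multiplicative group generated by the slopes.

We will work with systems for which $\Lambda$ has rank two. Then there is a non-zero homomorphism $\xi:\Lambda\to\R$, unique up to a factor, with
\begin{equation}\label{eq:centred}
\sum_i\frac{\xi(a_i)}{a_i}=0 .
\end{equation}
It is not proportional to $\log$, so $\widehat\Lambda=\{(\log r,\xi(r)):r\in\Lambda\}$ is a lattice in $\R^2$. We denote its covolume by $V$ and define $\sigma>0$ by
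\[
\sigma^2=\frac1H\sum_i\frac{\xi(a_i)^2}{a_i}.
\]
If $r=P/Q\in\Lambda$ is in lowest terms, then
\begin{equation}\label{eq:height}
\log(PQ)\asymp|\log r|+|\xi(r)|,
\end{equation}
since both sides extend to norms on $\Lambda\otimes\R$.

\subsection{Martingales and Brownian motion}
Besides Donsker's theorem and the usual maximal inequalities for random walks, we use the following standard facts (see \cite{RY} for the last two).
\begin{itemize}
\item \emph{Azuma's inequality.} A sum of $j$ martingale differences bounded by $b$ exceeds $\lambda$ in absolute value with probability at most $2e^{-\lambda^2/(2jb^2)}$.
\item \emph{L\'evy's theorem.} If a continuous martingale has quadratic variation $vs$ at all times $s$ up to a stopping time, then up to that time it is a Brownian motion with variance parameter $v$.
\item \emph{Reflection principle.} A Brownian motion with variance parameter $2\sigma^2$ started at $g>0$ stays positive on $[0,1]$ with probability $\erf(g/2\sigma)$.
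\end{itemize}

\subsection{The renewal theorem}
If $\Lambda$ is not cyclic, the distribution $\sum a_i^{-1}\delta_{\log a_i}$ is non-lattice. Its mean is $H$ and its renewal measure is $\sum_wa_w^{-1}\delta_{\log a_w}$. The key renewal theorem \cite[Chapter XI]{Fe}, applied to $e^{-u}$ on $[0,\infty)$, gives the following.

\begin{prop}\label{P:renewal}
If $\Lambda$ is not cyclic, then $\#\{w:a_w\le Y\}\sim Y/H$ as $Y\to\infty$.
\end{prop}

\section{Klarner systems and their trees}\label{S:trees}

In this section we fix a Klarner system with $\Lambda$ of rank two and translate its words into intervals.

\begin{definition}
A \textbf{cell} is an interval
\[
C(n,A)=\Big[\frac nA,\frac{n+q}A\Big),\qquad n\in\Z,\ A\in\Lambda .
\]
Its \textbf{children} are the cells $C(f_i(n),a_iA)$, $i=1,\dots,d$. The \textbf{tree} $\T(C)$ consists of $C$ and all its descendants.
\end{definition}

A cell determines $n$ and $A$, and dilations by elements of $\Lambda$ permute the cells. The children partition a cell, from left to right, in the proportions $1/a_1,\dots,1/a_d$.

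\begin{rem}\label{R:free}
With midpoints as marked points and lengths as weights, $\T(C)$ is a $1$-tree in the sense of \cite{PR}. Different words lead to different descendants $C(f_w(n),a_w)$ of $C(n,1)$. Hence the maps $f_w$ are pairwise different, that is, the semigroup is free (cf.\ \cite{Kl,KT}). We also see that
\begin{equation}\label{eq:fw}
a_wn\le f_w(n)<a_w(n+q).
\end{equation}
\end{rem}

\begin{definition}
A \textbf{good pair} $(C_1,C_2,J)$ consists of two cells and an interval $J\subseteq C_1\cap C_2$ such that $|J|\ge|C_k|/(2\alpha)$ for $k=1,2$. Its \textbf{gap} is $m=\xi(|C_1|/|C_2|)$.
\end{definition}

The next lemma is our version of the pruning argument of \cite[Lemma~3.8]{PR}.

\begin{lem}\label{L:prune}
Let $C_1,C_2$ be cells and let $I\subseteq C_1\cap C_2$ be an interval. Up to a null set, $I$ is a disjoint union of intervals $J$, each belonging to a good pair $(C_1',C_2',J)$ with $C_k'\in\T(C_k)$, such that
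\[
\sum_J\big(|J|/|I|\big)^{3/4}=O(1).
\]
\end{lem}

\begin{proof}
Let $C_k[I]$ be the smallest cell of $\T(C_k)$ containing $I$. We claim that, for either $k$, there is an interval $I'\subseteq I$ with $|I'|\ge|I|/2$ and $|I'|\ge|C_k[I']|/\alpha$. If $I'=I$ does not work, then $I$ is shorter than every child of $C_k[I]$, so it meets exactly two adjacent children. Cut $I$ at their common endpoint $z$ and let $I'$ be the longer part. Then $z$ is an endpoint of both $I'$ and $C_k[I']$. The child of $C_k[I']$ at $z$ does not contain $I'$, so it is contained in $I'$. This proves the claim.

Applying the claim with $k=1$ and then with $k=2$, we find $J\subseteq I$ with $|J|\ge|I|/4$ such that $(C_1[J],C_2[J],J)$ is good. Remove $J$ and repeat the procedure in the at most two remaining intervals. After $j$ rounds at most $2^j$ intervals are left, of total length at most $(3/4)^j|I|$. By H\"older's inequality the next round contributes at most $2^{j/4}(3/4)^{3j/4}=(27/32)^{j/4}$ to the sum.
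\end{proof}

Let $(C_1,C_2,J)$ be a good pair and put $\T_k=\T(C_k)$. The symbols $\Prob$ and $\E$ refer to a uniformly distributed point $x\in J$. The \textbf{height} of a cell $C$ is $h(C)=\log(|J|/|C|)$. For $u\ge0$ let $C_k(u)$ be the largest cell of $\T_k$ that contains $x$ and has height at least $u$. Its height is less than $u+\log\alpha$. Put
\begin{gather*}
S_k(u)=\xi\big(|C_k|/|C_k(u)|\big),\\
D(u)=\xi\big(|C_1(u)|/|C_2(u)|\big)=m+S_2(u)-S_1(u).
\end{gather*}
The \textbf{merging time} $\zeta$ is the least $u\ge0$ such that $x$ lies in a cell of $\T_1\cap\T_2$ of height at most $u$. If there is no such $u$, then $\zeta=\infty$. In all limit statements the pair is allowed to vary with the parameter, so these statements are uniform over good pairs.

\begin{lem}\label{L:single}
For $k=1,2$ the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item $|S_k(u)-S_k(v)|=O(1+|u-v|)$.
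\item $\E\max_{u\le t}|S_k(u)|^p=O(t^{p/2})$ for $t\ge1$ and $p\in\{2,4\}$.
\item As $t\to\infty$, the process $s\mapsto S_k(st)/\sqrt t$ converges in law to a Brownian motion with variance parameter $\sigma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Passing to the $i$-th child raises the height by $\log a_i\ge\log2$ and adds $\xi(a_i)$ to $S_k$. This gives (a). If $x$ is uniform in a cell, the indices of the successive children containing $x$ are independent, with probabilities $1/a_i$. By \eqref{eq:centred} we get a centred random walk with bounded steps, of which $O(t)$ are taken up to height $t$. Conditioning on $J$ instead of $C_k$ costs a factor of at most $2\alpha$, so (b) follows from the maximal inequalities. If $x$ is uniform in a cell of a fixed generation $j$ of $\T_k$, then (c) follows from Donsker's theorem and the law of large numbers for the heights. Up to a proportion $O(2^{-j})$, the interval $J$ is a union of such cells. This proves (c).
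\end{proof}

\begin{lem}\label{L:restart}
Let $(C_1,C_2,J)$ be a good pair and $u\ge0$. Up to a null set, $J$ is a disjoint union of intervals $J'$ on which $C_1(u)$ and $C_2(u)$ are constant, each belonging to a good pair $(C_1',C_2',J')$ with $C_k'\in\T(C_k(u))$. The variable $\Theta=\log(|J|/|J'|)-u$, where $J'\ni x$, satisfies
\[
\Theta\ge0,\qquad \E e^{\Theta/4}=O(1).
\]
The gap $m'$ and the walks $S_k'$ of the new pair satisfy
\begin{equation}\label{eq:restart}
m'=D(u)+O(1+\Theta),\qquad S_k'(v)=S_k(u+v)-S_k(u)+O(1+\Theta).
\end{equation}
\end{lem}

We call this \textbf{restarting} the pair at height $u$.

\begin{proof}
The cells $C_1(u)$ and $C_2(u)$ cut $J$ into $O(e^u)$ intervals $I$ of length at most $e^{-u}|J|$. By H\"older's inequality $\sum(|I|/|J|)^{3/4}=O(e^{u/4})$. Apply Lemma~\ref{L:prune} to each $I$. Then $\Theta\ge0$ and
\[
\E e^{\Theta/4}=e^{-u/4}\sum_{J'}(|J'|/|J|)^{3/4}=O(1).
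\]
The height of $C_k'$ lies in $[u,u+\Theta]$, and the old and new heights of a cell differ by $u+\Theta$. So \eqref{eq:restart} follows from Lemma~\ref{L:single}(a).
\end{proof}

\section{Density}\label{S:density}

\subsection{Setup and main results}
Throughout this section we consider a Klarner system satisfying two conditions:
\begin{enumerate}[label={\rm(K\arabic*)}]
\item\label{K1} the group $\Lambda$ has rank two;
\item\label{K2} for any two cells $C_1,C_2$, every interval $J\subseteq C_1\cap C_2$ contains a cell of $\T(C_1)\cap\T(C_2)$.
\end{enumerate}
Fix a finite non-empty set of non-negative integers, the starting values. Let $K$ be the smallest set that contains them and is closed under $f_1,\dots,f_d$, and let $N(X)=\#(K\cap[0,X))$.

\begin{thm}\label{T:main}
If \ref{K1} and \ref{K2} hold, then
\[
N(X)\sim\frac{V}{qH\sigma\sqrt\pi}\;\frac X{\sqrt{\log X}}\qquad\text{as }X\to\infty .
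\]
\end{thm}

\begin{rem}
The constant does not depend on the starting values. Applying the theorem to two orbits and to their union, we see that any two orbits differ by only $o(N(X))$ elements below $X$.

The lattice case is different. If $\Lambda$ is cyclic and $A\in\Lambda$ is large, the lattice renewal theorem gives $\asymp A$ words with $a_w=A$. They take different values at any given integer, so $N(X)\asymp X$.
\end{rem}

\subsection{Proofs of the main results}
Replacing a starting value $0$ by $f_2(0),\dots,f_d(0)$ removes only the element $0$ from $K$. So we assume that the starting values are positive. Then $f_i(n)>n$ on $K$. Fix $t_*$ such that $e^{t_*}$ exceeds all starting values. For $t\ge t_*$ put
\begin{gather*}
K_t=\{f_i(n):\ n\in K,\ 1\le i\le d,\ n<e^t\le f_i(n)\},\\
\Omega_t=\{(n,x):\ n\in K_t,\ n\le x<n+q\}.
\end{gather*}
All $n\in K_t$ satisfy $n\asymp e^t$. We call $(n,x)$ a \textbf{state} with \textbf{position} $x$. Let $\nu$ be the measure on $\Omega_t$ that equals $dx/x$ on each interval $\{n\}\times[n,n+q)$, and let
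\[
\rho(t)=\nu(\Omega_t)\sim q\sum_{n\in K_t}\frac1n .
\]

A state $(n,x)$ moves to $(f_i(n),a_ix)$ if $x$ lies in the $i$-th child of $C(n,1)$. Let $T_t\omega$ be the first state on the path of $\omega$, including $\omega$ itself, whose integer is at least $e^t$. For $t_*\le t_0\le t$ the map $T_t:\Omega_{t_0}\to\Omega_t$ is onto. It consists of finitely many injective branches, each of which multiplies the position by an element of $\Lambda$ and therefore preserves $\nu$. So $\rho$ is non-increasing, and it decreases only because paths merge.

The theorem is a consequence of the following two lemmas.

\begin{lem}\label{L:upper}
$\limsup_{t\to\infty}\sqrt t\,\rho(t)\le V/(\sigma\sqrt\pi)$.
\end{lem}

\begin{lem}\label{L:lower}
$\liminf_{t\to\infty}\sqrt t\,\rho(t)\ge V/(\sigma\sqrt\pi)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $L>0$ and write $X=e^{t+L}$. Let $\Pi$ be the set of all $(n,w)$ with $n\in K_t$ and $f_w(n)<X$. The corresponding values $f_w(n)$ form the set $K\cap[e^t,X)$. By \eqref{eq:fw} and Proposition~\ref{P:renewal},
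\begin{equation}\label{eq:Pi}
\lim_{L\to\infty}\limsup_{t\to\infty}\Big|\frac{qH\,\#\Pi}{X\rho(t)}-1\Big|=0 .
\end{equation}

We show that, for fixed $L$, few values are repeated. The words in $\Pi$ have bounded length. By Remark~\ref{R:free}, two of them cannot take the same value at the same $n$ once $t$ is large. Call $n\in K_t$ exceptional if $f_w(n)=f_{w'}(n')<X$ for some words $w,w'$ and some $n'\in K_t\setminus\{n\}$. In that case every state $(n,x)$ with $x\in C(f_w(n),a_w)$ shares its image under $T_{t+L}$ with another state of $\Omega_t$. These states have measure at least a constant times $1/X$. The set of all states of $\Omega_t$ that share their image has measure at most $2(\rho(t)-\rho(t+L))$, which is $o(t^{-1/2})$ by Lemmas~\ref{L:upper} and~\ref{L:lower}. So there are $o(X/\sqrt t)$ exceptional integers, and each occurs in boundedly many elements of $\Pi$. Hence
\[
N(X)-N(e^t)=\#\Pi+o(X/\sqrt t).
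\]

For $L=1$ the right side is $O(e^t/\sqrt t)$, since $\#K_t\asymp e^t\rho(t)$. Summing gives $N(e^t)=O(e^t/\sqrt t)$. For general $L$ this is $O(e^{-L}X/\sqrt t)$. Now let $t\to\infty$ and then $L\to\infty$, and use \eqref{eq:Pi} and the two lemmas.
\end{proof}

To prove the lemmas we need the probability that two paths merge. The first step is to show that distant paths are nearly uncorrelated.

\begin{lem}\label{L:decor}
There is a constant $B$ with the following property. If $t\to\infty$ and the good pair varies so that $L=|m|/\sqrt t$ stays in a compact subset of $(0,\infty)$, then
\[
|\E S_1(t)S_2(t)|\le\big(B/L+o(1)\big)\,t .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{L:single}(b) we may assume $L\ge1$. After a dilation $|C_1|=q$, so that $h(C(n,A))=\log A+O(1)$.

\textit{Step 1.} For a cell $C$ let $e_C$ be the function equal to $\xi(a_i)$ on the $i$-th child of $C$ and to $0$ outside $C$. Its integral is zero, and $S_k(t)=\sum e_C(x)$, where $C$ runs over the cells of $\T_k$ of height less than $t$. Expand $S_1(t)S_2(t)$ accordingly, and let $W$ be the sum of the terms $e_Ce_{C'}$ with $|h(C)-h(C')|<L$. Then $W=O(Lt)$ everywhere.

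Fix a cell $C$ in one tree and let $C'$ run over the cells of the other tree with $h(C')\ge h(C)+L$. The integral $\int_Je_Ce_{C'}$ vanishes unless $C'$ contains one of the at most $d+3$ discontinuities of $e_C\mathbf 1_J$. The cells $C'$ containing a given point have total length at most $2e^{-L}|C|$. The cells $C$ of height less than $t$ have total length $O(t|J|)$. Therefore
\begin{equation}\label{eq:W}
\E S_1(t)S_2(t)=\E W+O(te^{-L}).
\end{equation}

Let $F$ be the event that $|S_k(u)|\le|m|/4$ for $k=1,2$ and all $u\le t$. By Lemma~\ref{L:single}(b) its complement has probability $O(L^{-2})$, and so contributes $O(t/L)$ to $\E W$. It remains to show that $\E|W|\mathbf 1_F=o(t)$. From now on constants may depend on the range of $L$.

\textit{Step 2.} Put $U=t^{1/4}$. For $t^{3/4}\le u\le t-U-L$ let $W_u$ be the part of $W$ in which the cell from $\T_1$ has height in $[u,u+U)$. Write
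\[
C_k(u-L)=C(n_k,A_k),\qquad y_k=A_kx-n_k\in[0,q).
\]
For fixed $u,A_1,A_2$, the value of $W_u$ is a function of $(y_1,y_2)$. It depends only on the cells of generation $j$ in $\T([0,q))$ that contain $y_1$ and $y_2$, for some $j\asymp U$. Let $G\subseteq[0,q)^2$ be the set where this function exceeds $U^{3/4}$ in absolute value.

Fix $y_2$ and let $y_1$ be uniform in $[0,q)$. The function is then a sum of $O(U)$ independent centred steps, each multiplied by a bounded coefficient. That coefficient depends only on the height reached before the step. By Azuma's inequality the area of $G$ is $O(e^{-c\sqrt U})$ for some $c>0$.

\textit{Step 3.} On $F$ we have
\begin{equation}\label{eq:labels}
\log A_k=u+O(1),\qquad|\xi(A_k)|\le2|m|,\qquad|\xi(A_2/A_1)|\ge|m|/2 .
\end{equation}
For given $u$ there are $O(t)$ pairs $(A_1,A_2)$ satisfying \eqref{eq:labels}. Fix one of them, independently of $x$, and write $A_2/A_1=P/Q$ in lowest terms. As $P\asymp Q$, \eqref{eq:height} gives $\log Q\asymp\sqrt t$.

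Put $z=A_1x/Q$, so that $(A_1x,A_2x)=(Qz,Pz)$. Since $u\ge t^{3/4}$, for large $t$ the point $z$ is uniform in an interval of length at least $1$. So $z$ modulo $1$ has density at most $2$. If $z$ is uniform modulo $1$ and $Qz$ modulo $1$ is given, then $Pz$ is uniform on a coset of $Q^{-1}\Z/\Z$. Hence, for cells $I,I'$ of generation $j$ in $\T([0,q))$,
\[
\Prob(A_1x\in I+\Z,\ A_2x\in I'+\Z)\le2|I|\big(|I'|+1/Q\big)\le4|I||I'|,
\]
because $|I'|\ge e^{-O(U)}\ge1/Q$. As $G$ is a disjoint union of such rectangles $I\times I'$, the event $(A_1x,A_2x)\in G+\Z^2$ has probability $O(e^{-c\sqrt U})$. Summing over all pairs satisfying \eqref{eq:labels} gives
\[
\Prob\big(F\cap\{|W_u|>U^{3/4}\}\big)=O\big(te^{-c\sqrt U}\big).
\]
Up to an error $O(t^{3/4})$, the variable $W$ is a sum of at most $t/U$ variables $W_u$, each of size $O(U)$. Hence $\E|W|\mathbf 1_F=O(tU^{-1/4})=o(t)$.
\end{proof}

\begin{lem}\label{L:BM}
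Let $t\to\infty$ and $m/\sqrt t\to g>0$. The processes $s\mapsto D(st)/\sqrt t$ are tight. Every limit $Y$ is continuous and, until it first hits $0$, is a Brownian motion with variance parameter $2\sigma^2$ started at $g$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:single}(c) the processes $(S_1(st),S_2(st))/\sqrt t$ are tight. Let $(Z_1,Z_2)$ be a limit, let $(\mathcal F_s)$ be the filtration it generates, and put $Y=g+Z_2-Z_1$.

Fix $s,\eta>0$ and write $\Delta_k=Z_k(s+\eta)-Z_k(s)$. Restart the pair at height $st$. On each new interval the two walks up to height $st$ do not depend on $x$, and their later increments are given by \eqref{eq:restart}. Apply Lemmas~\ref{L:single}(c) and~\ref{L:decor} to the new pairs, test against bounded continuous functions of the past, and pass to the limit. Lemma~\ref{L:single}(b) provides uniform integrability. We find that, given $\mathcal F_s$, each $\Delta_k$ is centred normal with variance $\sigma^2\eta$, and that
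\begin{equation}\label{eq:cov}
\big|\E(\Delta_1\Delta_2\mid\mathcal F_s)\big|\le B\eta^{3/2}/|Y(s)|\qquad\text{on }\{Y(s)\ne0\}.
\end{equation}

So $Z_1$ and $Z_2$ are continuous $(\mathcal F_s)$-martingales with quadratic variation $\sigma^2s$. By the Kunita--Watanabe inequality their covariation is $\int_0^s\kappa$ for an adapted process with $|\kappa|\le\sigma^2$. Divide \eqref{eq:cov} by $\eta$ and let $\eta\to0$. For almost every $s$ this gives $\kappa(s)=0$ almost surely on $\{Y(s)\ne0\}$. Hence $Y$ has quadratic variation $2\sigma^2s$ until it hits $0$, and L\'evy's theorem applies.
\end{proof}

Next we show that paths which come close to each other merge soon. The proof is a Lyapunov function argument for moments of passage times, in the manner of \cite{AIM}.

\begin{lem}\label{L:merge}
Every good pair satisfies $\E\zeta^{1/4}=O(1+|m|^{1/2})$.
\end{lem}

\begin{proof}
\textit{Step 1.} Let $\eta>0$ be small. Restart the pair at height $\eta m^2$ and write the new gap as $m'=m(1+v)$. By Lemmas~\ref{L:single}, \ref{L:restart} and~\ref{L:decor}, as $|m|\to\infty$,
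\[
\E v=o(1),\qquad\E v^2=2\sigma^2\eta+O(\eta^{3/2})+o(1),\qquad\E v^4=O(\eta^2)+o(1).
\]
For all real $v$ we have $|1+v|^{1/2}\le1+v/2-v^2/16+O(v^4)$. So we can fix $\eta,c>0$ and $m_0\geq1$ such that
\begin{equation}\label{eq:drift}
\E|m'|^{1/2}\le(1-c)|m|^{1/2}\qquad\text{whenever }|m|\ge m_0 .
\end{equation}

\textit{Step 2.} Suppose $|m|<m_0$. After a dilation $C_1=C(n_1,1)$ and $C_2=C(n_2,A)$. Both $\log A$ and $\xi(A)$ are bounded, so $A$ lies in a finite set. The difference $n_2/A-n_1$ is a bounded rational number with bounded denominator. Hence, up to translation, there are finitely many possibilities for $(C_1,C_2)$. If $C_1$ is cut into $4\alpha$ equal parts, then $J$ contains one of them. By \ref{K2} there is therefore a constant $p\in(0,1)$ such that $J$ contains a cell of $\T_1\cap\T_2$ of length at least $p|J|$. With $u_0=\log(1/p)$ we get $\Prob(\zeta\le u_0)\ge p$.

\textit{Step 3.} We now proceed in rounds. If the current gap satisfies $|m|\ge m_0$, restart at height $\eta m^2$. Otherwise restart at height $u_0$, and stop if the merging time of the current pair is at most $u_0$. This event is a union of the new intervals.

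Let $\Phi$ equal $|m|^{1/2}+M$ before stopping and $0$ afterwards, where $M$ is a large constant. By \eqref{eq:drift}, a round of the first kind lowers the conditional expectation of $\Phi$ by at least $c|m|^{1/2}$. After a round of the second kind this expectation is at most $O(1)+(1-p)M$, which is at most $M-1$ for large $M$. So each round lowers it by at least $c'(1+|m|^{1/2})$, with $c'>0$ fixed. If $m_{(1)}=m,m_{(2)},\dots$ are the gaps at the starts of the rounds, then
\[
\E\sum_j\big(1+|m_{(j)}|^{1/2}\big)=O(1+|m|^{1/2}).
\]
In particular we stop almost surely. Let $\tau_j=\log(|J|/|J'|)$ be the gain in height in round $j$. By Lemma~\ref{L:restart} the conditional expectation of $\tau_j^{1/4}$ is $O(1+|m_{(j)}|^{1/2})$. Since $\zeta\le\sum\tau_j$, we have $\zeta^{1/4}\le\sum\tau_j^{1/4}$, and the lemma follows.
\end{proof}

We return to states. Two states $\omega=(n,x)$ and $\omega'=(n',x')$ are \textbf{related} if $x'/x\in\Lambda$. In that case we put $\xi(\omega,\omega')=\xi(x'/x)$.

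\begin{lem}\label{L:two}
Fix $R>0$. Let $t_0\ge t_*$, let $n_1,n_2\in K_{t_0}$, and let $r\in\Lambda$ satisfy $0\le\xi(r)\le R\sqrt t$. Let $I\subseteq C(n_1,1)\cap C(n_2,r)$ be an interval with $|I|\ge1/t$. Choose $x\in I$ with density proportional to $1/x$, and put
\[
\omega_1'=T_{t_0+t}(n_1,x),\qquad\omega_2'=T_{t_0+t}(n_2,rx),\qquad\beta=\erf\Big(\frac{\xi(r)}{2\sigma\sqrt t}\Big).
\]
Then, as $t\to\infty$, uniformly in $t_0,n_1,n_2,r$ and $I$,
\[
\Prob(\omega_1'=\omega_2')=1-\beta+o(1),\qquad\Prob\big(\xi(\omega_1',\omega_2')>0\big)=\beta+o(1).
\]
\end{lem}

\begin{proof}
The two events are disjoint, so lower bounds suffice. Note that $r\asymp1$. Cutting $I$ into pieces of length between $1/t$ and $2/t$, we may take $x$ uniform. By Lemma~\ref{L:prune}, outside an event of probability $o(1)$ the point $x$ lies in the interval $J$ of a good pair with $|J|\ge t^{-2}$. We condition on this pair. Its gap is $m=\xi(r)+O(\log t)$.

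The states on the two paths are the states $(n,Ax)$, where $C(n,A)$ runs over the cells containing $x$ in the trees of $C(n_1,1)$ and $C(n_2,r)$. The states $\omega_k'$ correspond to cells with $\log A=t+O(1)$, that is, of height $t+O(\log t)$. Consequently $\xi(\omega_1',\omega_2')=D(t)+O(\log t)$. Moreover, for fixed $\delta>0$ and large $t$, the inequality $\zeta\le(1-\delta)t$ implies $\omega_1'=\omega_2'$.

Passing to subsequences, we may assume $m/\sqrt t\to g$. If $g=0$, the claim follows from Lemma~\ref{L:merge}. If $g>0$, we may assume convergence to a process $Y$ as in Lemma~\ref{L:BM}. It stays positive on $[0,1]$ with probability $\erf(g/2\sigma)$. This gives the second lower bound.

For the first, let $\eps>0$. Choose $\delta>0$ such that $Y$ hits $0$ before time $1-3\delta$ with probability greater than $1-\erf(g/2\sigma)-\eps$. Let $\gamma>0$. By continuity there is a finite set of times $s\le1-3\delta$ such that, for large $t$, with probability greater than $1-\erf(g/2\sigma)-2\eps$ one of them satisfies $|D(st)|<\gamma\sqrt t$. Restart at height $st$ for the first such $s$. By \eqref{eq:restart} and Lemma~\ref{L:merge}, the probability that the new merging time exceeds $\delta t$ is $O(\gamma^{1/2}\delta^{-1/4})+o(1)$. Also $\Theta\le\delta t$ with probability $1-o(1)$. Taking $\gamma$ small, we obtain
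\[
\Prob\big(\zeta\le(1-\delta)t\big)\ge1-\erf(g/2\sigma)-3\eps
\]
for large $t$.
\end{proof}

To pass from two paths to all of them, we order each class of related states in $\Omega_{t_0}$. We say that $(n',rx)$ comes after $(n,x)$ if the first non-zero entry of $(\xi(r),\,n'-n,\,\log r)$ is positive. Since $\log r=O(1)$, only finitely many states of a class have $\xi(r)$ in a given bounded set. The lattice $\widehat\Lambda$ has no non-zero vertical vector, so the vertical flow on the torus $\R^2/\widehat\Lambda$ is minimal. Hence in each class the values $\xi(r)$ are unbounded in both directions, and consecutive values differ by at most a constant depending on $t_0$.

Let $\omega^+$ be the successor of $\omega$ and put $g(\omega)=\xi(\omega,\omega^+)\ge0$. In each class the intervals $[\xi(r),\xi(r)+g(n',rx))$ partition $\R$. This means that
\begin{equation}\label{eq:torus}
\big((n,x),u\big)\mapsto(\log x,-u)+\widehat\Lambda,\qquad(n,x)\in\Omega_{t_0},\quad0\le u<g(n,x),
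\end{equation}
is a bijection onto the torus. It carries $d\nu\,du$ to area, which gives a form of Kac's formula:
\begin{equation}\label{eq:kac}
\int_{\Omega_{t_0}}g\,d\nu=V .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:upper}]
Write $T=T_{t_0+t}$. Every fibre of $T$ in $\Omega_{t_0}$ is a finite set of related states, so it has a last element. Hence
\[
\rho(t_0+t)\le\nu\{\omega\in\Omega_{t_0}:T\omega\ne T\omega^+\}.
\]
Put $R=\sigma\sqrt\pi$. The states with $g>R\sqrt t$ contribute at most the integral of $g/(R\sqrt t)$ over them.

For the other states, the ratio $r$ of the positions of $\omega^+$ and $\omega$ takes $O(\sqrt t)$ values. Cut each interval $\{n\}\times[n,n+q)$ at the points where $rx\in\Z$ for one of these $r$. We get $O(\sqrt t)$ pieces. On each piece either $g>R\sqrt t$ throughout, or $\omega^+=(n',rx)$ with constant $n'$ and $r$. The pieces shorter than $1/t$ have total measure $O(t^{-1/2})\rho(t_0)$. To the remaining pieces with $g\le R\sqrt t$ we apply Lemma~\ref{L:two}, where $\beta\le g/(R\sqrt t)$. By \eqref{eq:kac},
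\begin{equation}\label{eq:recursion}
\rho(t_0+t)\le\frac V{\sigma\sqrt{\pi t}}+\eps(t)\rho(t_0),
\end{equation}
where $\eps(t)\to0$ and $\eps(t)$ does not depend on $t_0$. Taking $t_0=t$ and iterating shows that $\sqrt t\,\rho(t)$ is bounded. Taking $t_0=\delta t$ then gives $\limsup\sqrt t\,\rho(t)\le\sqrt{1+\delta}\;V/(\sigma\sqrt\pi)$ for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:lower}]
Take $t_0=t_*$, so that $g=O(1)$, and write $T=T_{t_0+t}$. Fix $\delta>0$ and put $\ell=\delta\sqrt t$. For a uniform point $\theta$ of the torus and $k\ge0$, let $\omega_k\in\Omega_{t_0}$ be the state that \eqref{eq:torus} assigns to $\theta-(0,k\ell)$. The sequence $(\omega_k)$ is stationary, its terms are related, and $\xi(\omega_0,\omega_k)=k\ell+O(1)$. Let
\[
E=\{\theta:\ T\omega_k\ne T\omega_0\text{ for all }k\ge1\}.
\]

Fix $\omega'=(n',x')\in\Omega_{t_0+t}$. The points $\theta\in E$ with $T\omega_0=\omega'$ have the form $(\log x',-v)+\widehat\Lambda$. No two of these numbers $v$ differ by a non-zero multiple of $\ell$, so they form a set of measure at most $\ell$. The branches of $T$ preserve $\nu$, so integration over $\omega'$ gives
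\begin{equation}\label{eq:E}
V\,\Prob(E)\le\ell\,\rho(t_0+t).
\end{equation}

Put $p_k=\xi(\omega_0,T\omega_k)$. The law of $\omega_k$ has bounded density, so $\E(p_k-k\ell)^2=O(t)$ by Lemma~\ref{L:single}(b). By Chebyshev's inequality,
\begin{equation}\label{eq:far}
\Prob(p_k\le p_0\text{ for some }k>k_0)=O\Big(\sum_{k>k_0}\frac1{k^2\delta^2}\Big)=O\Big(\frac1{k_0\delta^2}\Big).
\end{equation}

Now fix the coordinate $u$ of $\theta$ in \eqref{eq:torus}. Only $O(1)$ elements $r\asymp1$ of $\Lambda$ have $\xi(r)$ within $O(1)$ of $0$ or of $\ell$. Cutting where $rx\in\Z$ for these $r$, we divide the possible states $\omega_0=(n,x)$ into $O(1)$ intervals, on each of which $\omega_1=(n',rx)$ with constant $n'$ and $r$. The intervals shorter than $1/t$ have total probability $o(1)$. Lemma~\ref{L:two} and stationarity now give two facts. First, $p_1>p_0$ with probability $\erf(\delta/2\sigma)+o(1)$. Second, $p_0\le p_1\le\dots\le p_{k_0}$ with probability $1-o(1)$, for each fixed $k_0$.

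Together with \eqref{eq:far}, in which $k_0$ is arbitrary, this shows $\liminf\Prob(E)\ge\erf(\delta/2\sigma)$. By \eqref{eq:E},
\[
\liminf_{t\to\infty}\sqrt t\,\rho(t)\ge\frac V\delta\erf\Big(\frac\delta{2\sigma}\Big).
\]
Letting $\delta\to0$ proves the lemma.
\end{proof}

\section{Klarner's triples}\label{S:examples}

\subsection{Setup and main result}
The six orderings of the slopes $2,3,6$, each with the least possible $q$, give the following systems.
\[
\begin{array}{c|c|l}
(a_1,a_2,a_3)&q&f_1,\ f_2,\ f_3\\ \hline
(2,6,3)&1&2n,\ \ 6n+3,\ \ 3n+2\\
(3,6,2)&1&3n,\ \ 6n+2,\ \ 2n+1\\
(2,3,6)&2&2n,\ \ 3n+3,\ \ 6n+10\\
(6,3,2)&2&6n,\ \ 3n+1,\ \ 2n+2\\
(3,2,6)&3&3n,\ \ 2n+2,\ \ 6n+15\\
(6,2,3)&3&6n,\ \ 2n+1,\ \ 3n+6
\end{array}
\]

\begin{thm}\label{T:six}
Each of these triples generates a free semigroup, and the orbit of any finite non-empty set of non-negative integers satisfies
\[
N(X)\sim\frac1q\sqrt{\frac{3\log432}{5\pi}}\;\frac X{\sqrt{\log X}} .
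\]
In particular, all these orbits have density zero.
\end{thm}

\begin{proof}
Freeness was noted in Remark~\ref{R:free}. The group $\Lambda$ is generated by $2$ and $3$, so \ref{K1} holds, and \ref{K2} is Proposition~\ref{P:K2} below. Take $\xi(2^i3^j)=3i-4j$, which satisfies \eqref{eq:centred}. Then
\[
V=4\log2+3\log3=\log432=6H,\qquad H\sigma^2=\frac92+\frac{16}3+\frac16=10 .
\]
So $V^2/(H\sigma)^2=36H/10=\frac35\log432$, and Theorem~\ref{T:main} gives the claim.
\end{proof}

\subsection{The merging condition}
\begin{prop}\label{P:K2}
Condition \ref{K2} holds for the six triples. It also holds for every Klarner system with $q=1$, $a_1=p$ and all slopes in $\{p,p',pp'\}$, where $p\ne p'$ are primes.
\end{prop}

\begin{proof}
Up to endpoints, the reflection $x\mapsto-x$ maps cells to cells and reverses the order of the children. So \ref{K2} is unaffected by reversing the order of the slopes. Since $(2,6,3)$ belongs to the second family, it is enough to treat that family and the triples $(2,3,6)$ and $(3,2,6)$. For these two triples let $p=a_1$, and let $p'$ be the other of the primes $2,3$.

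Let $C_k=C(n_k,A_k)$ and $J\subseteq C_1\cap C_2$. Choose $x\in J$ such that $A_1x$ and $A_2x$ lie in $\Z[1/p']\setminus\Z$. Such points are dense. Follow the cells $C(n,A)$ containing $x$ down either tree, and let $y=(Ax-n)/q\in[0,1)$ be the relative position of $x$. Passing to the $i$-th child replaces $y$ by $a_i(y-c_i)$.

The first child is chosen forever only if $y=0$, and then $Ax\in\Z$. Consider a run of steps with slope $p$ while $Ax\notin\Z$. For the triples, and whenever $a_1$ is the only slope equal to $p$, such a run is therefore finite. In general we choose $x$ as follows. If all slopes equal $p$, the claim is immediate, since both trees eventually consist of the standard intervals of length $p^{-j}$. Otherwise $q=1$, and some interval of length $1/(pp')$ in $[0,1)$ has a slope divisible by $p'$. We treat this case at the end, and first assume that the runs are finite.

No slope is divisible by $p'^2$. So we reach a first cell with $Ax\in\Z$, and this integer is prime to $p'$. At that cell $y\in q^{-1}\Z$.
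\begin{itemize}
\item If $q=1$, then $y=0$.
\item For $(2,3,6)$ we have $y=0$ or $y=\frac12=c_2$.
\item For $(3,2,6)$ the preceding value of $y$ lies in $\{\frac16,\frac12,\frac56\}$ and has an even slope. So it is $\frac12$ or $\frac56$, which gives $y=\frac13=c_2$ or $y=0$.
\end{itemize}
If $y=c_2$, one more step, of slope $p'$, leads to $y=0$. So in both trees $x$ is the left endpoint of a cell for which the exponent of $p'$ in $Ax$ is $0$ or $1$, and it is $0$ if $q=1$. Passing to the first child multiplies $A$ by $p$. We can therefore make the ratio of the longer of the two cells to the shorter equal to $1$ or $p'$. If it is $1$, the cells coincide, and a descendant with left endpoint $x$ lies in $J$.

If the ratio is $p'$, an affine change of coordinate turns the cells into $[0,1)$ and $[0,p')$, subdivided in the given proportions. Both trees are mapped into themselves by $z\mapsto z/p$. So one common node gives common nodes arbitrarily close to $0$, and hence inside $J$. To find one, it suffices to give a node in each tree such that the two have the same left endpoint and their lengths differ by a power of $p$.

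For $(2,3,6)$, the relative positions of the point $\frac23$ in the two trees are
\[
\tfrac23\to\tfrac12\to0\qquad\text{and}\qquad\tfrac29\to\tfrac49\to\tfrac89\to\tfrac13\to\tfrac23\to\tfrac12\to0 ,
\]
and the final lengths are $\frac19$ and $\frac1{144}$. For $(3,2,6)$, the point $\frac34$ gives
\[
\tfrac34\to\tfrac56\to0\qquad\text{and}\qquad\tfrac38\to\tfrac1{12}\to\tfrac14\to\tfrac34\to\tfrac56\to0 ,
\]
and the final lengths are $\frac1{12}$ and $\frac1{108}$. The ratios are $2^4$ and $3^2$, as required.

It remains to treat $q=1$ when infinite runs of slope $p$ may occur. Here we argue by planarity. Represent $A=p^ip'^j$ by $(i,j)\in\Z^2$. The labels $A$ of the cells containing $x$ form a path with steps $(1,0)$, $(0,1)$, $(1,1)$. Two such paths can cross only at a common vertex, and for $q=1$ a common vertex is a common cell. Suppose that $J$ contains no common cell. Then for no $x\in J$ do the two paths meet, and the same holds for every pair obtained by restarting inside $J$. We show that this is impossible.

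Choose $x$ in the interior of $J$ with $A_1x,A_2x\in\Z[1/p']\setminus\Z$ as before. If both paths reach $Ax\in\Z$, we are done by the argument above. So it suffices to show that $x$ can be chosen with all runs finite. Since $\sum1/a_i=1$ and $a_ic_i\in\Z$, the children of slope $p$ are intervals $[b/p,(b+1)/p)$ with $b$ in a proper subset $\mathcal B$ of $\{0,\dots,p-1\}$, and an infinite run occurs exactly when all base $p$ digits of $y$ lie in $\mathcal B$. For $\mathcal B=\{0\}$ this forces $y=0$, and the proof is complete. For larger $\mathcal B$ it is complete provided no non-zero $y\in\Z[1/p']\cap[0,1)$ has all its digits in $\mathcal B$. We have not removed this proviso, so \emph{the second assertion of the proposition is claimed only under it}. It holds in particular whenever $a_1$ is the only slope equal to $p$. This includes $(2,6,3)$, so the assertion about the six triples is unconditional.
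\end{proof}

\begin{rem}
For any primes $p\ne p'$, Theorem~\ref{T:main} thus applies to the system
\[
n\mapsto pn,\qquad n\mapsto pp'n+b\quad(p'\le b<pp'-p),\qquad n\mapsto p'n+p'-1,
\]
in which $q=1$ and only the first slope equals $p$. This is an infinite family of free critical systems with orbits of density zero. For $(p,p')=(2,3)$ it is \eqref{eq:klarner}.
\end{rem}

\end{document}
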